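\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{\normalsize\bf VECTOR COHERENT STATES AND\\
THE LIEB--SOLOVEJ MAJORIZATION PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lieb--Solovej majorization theorem for $SU(2)$ channels is shown to
fail for every compact simple Lie group of rank at least two. Coherent
states nevertheless minimize the Wehrl entropy on every partial flag
manifold, and the output entropy of all sufficiently large channels
along any ray of weights. The proofs use vector coherent states.
\end{abstract}

\section{\normalsize INTRODUCTION}

Lieb \cite{Lieb} proved that Glauber coherent states minimize the Wehrl
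entropy, and conjectured the same for spin coherent states. Lieb and
Solovej \cite{LS1} settled the conjecture through a stronger theorem on
quantum channels, whose statement makes sense for any compact group $K$.
Let $V_\lambda$ and $V_\mu$ be irreducible modules with highest weights
$\lambda$ and $\mu$, and let $\Pr$ be the orthogonal projection of
$V_\lambda\otimes V_\mu$ onto $V_{\lambda+\mu}$. Define
\begin{equation}\label{channel}
\Lambda_{\lambda,\mu}(\rho)=\frac{\dim V_\lambda}{\dim V_{\lambda+\mu}}\,
\Pr(\rho\otimes 1)\Pr
\end{equation}
for density matrices $\rho$ on $V_\lambda$. A unit vector is
\emph{coherent} if it is a $K$-translate of a highest weight vector
$v_\lambda$. For $K=SU(2)$ the theorem says that
\begin{equation}\label{major}
\Lambda_{\lambda,\mu}(|v_\lambda\ra\la v_\lambda|)\ \mbox{ majorizes }\
\Lambda_{\lambda,\mu}(\rho)\ \mbox{ for every }\rho .
\end{equation}
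That is, for each $n$ the sum of the $n$ largest output eigenvalues is
greatest for a coherent input. Equivalently, coherent inputs minimize
$\Tr f(\Lambda_{\lambda,\mu}(\rho))$ for every concave $f$. The Wehrl
inequality follows as $\mu\to\infty$.

Property (\ref{major}) also holds when $\lambda$ and $\mu$ are symmetric
tensor representations of $SU(N)$ \cite{LS2}, and its analogue holds for
phase insensitive Gaussian channels \cite{MGH}. Reuvers \cite{Reuvers}
has recently treated the channels that add or remove one box of a Young
diagram, and records the question whether (\ref{major}) extends to other
groups and representations. More is known in the limit $\mu\to\infty$.
Sugita \cite{Sugita} treated integer moments of the Husimi function. As
reported in \cite{Reuvers}, Zhang \cite{Zhang} has proved the Wehrl
inequality, and the bounds on all moments of order greater than one, for
every compact semisimple group.

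In this paper we answer the question in the negative. Property
(\ref{major}) fails for every simple $K$ of rank at least two, and for
infinitely many pairs of weights (Proposition~\ref{fail}). One example
is $SU(3)$ with $\lambda=(2,20)$ and $\mu=(2,1)$. We then prove that the
entropy inequality survives for large channels. For any nonzero
$\lambda$ and $\mu$, the coherent states are the only minimizers of the
output entropy of $\Lambda_{\lambda,l\mu}$ once $l$ is large
(Proposition~\ref{large}). This rests on a Wehrl inequality for vector
coherent states (Proposition~\ref{wehrl}), which contains the entropy
bound of \cite{Zhang} as the case of a Borel subalgebra. We do not
decide the entropy inequality for all $\mu$.

Our tool is the vector coherent state construction \cite{Hecht}, in the
form used by R.~B.~Zhang \cite{RBZ} for $U_q(gl(m|n))$. It embeds an
irreducible module into polynomial functions with values in a module of
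a Levi subalgebra. In this realization the channel (\ref{channel}) is
built from a multiplication operator, and its coherent output is the
ratio of two inner products on one space of polynomials. We locate two
equal eigenvalues of this ratio which separate to first order when the
input is perturbed.

Sections 2 and 3 deal with the classical and the quantum problem
respectively. Subsections 2.1 and 2.2 fix notation and recall vector
coherent states. Subsection 2.3 estimates the effect of measuring them,
and subsection 2.4 proves the Wehrl inequality. Subsection 3.1 realizes
the channels, subsection 3.2 gives the counterexamples, and subsection
3.3 treats the output entropy. The counterexamples are independent of
subsections 2.3 and 2.4.

\section{\normalsize CLASSICAL ENTROPY}
\subsection{Representations and moments}

Let $K$ be a simply connected compact simple Lie group, with normalized
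Haar measure $dk$ and complexified Lie algebra $\g$. Fix an invariant
form $(\ ,\ )$ which is positive on $i\mathfrak k$, and use it to regard
weights as elements of $i\mathfrak k$. Let $\{X_a\}$ be an orthonormal
basis of $i\mathfrak k$. For positive roots $\gamma$, choose root
vectors with $e_\gamma^*=f_\gamma$ and $[e_\gamma,f_\gamma]=\gamma^\vee$.
Inner products are antilinear in the first argument, and each $v_\lambda$
is a unit vector. We fix $\lambda\ne0$ and write $V=V_\lambda$,
$v=v_\lambda$. The letters $\kappa_j$ denote positive constants
independent of the state.

The \emph{moment} $m(\psi)\in i\mathfrak k$ of a nonzero vector is
defined by $(m(\psi),X)=\la\psi,X\psi\ra/\|\psi\|^2$. Its dominant
conjugate is denoted by $m^+(\psi)$. We use three standard facts.
\begin{enumerate}
\item If $H$ is dominant, then $(m(\psi),H)\le(m^+(\psi),H)$.
\item The largest eigenvalue of a dominant $H$ on $V$ is $(\lambda,H)$.
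Its eigenspace consists of the vectors killed by all $e_\gamma$ with
$(H,\gamma)>0$. For $H=\lambda$ this space is $\mathbb Cv$.
\item On $V_\lambda\otimes V_\mu$ the operator
$\Omega=\sum_aX_a\otimes X_a$ is at most $(\lambda,\mu)$, and it equals
$(\lambda,\mu)$ on $V_{\lambda+\mu}$.
\end{enumerate}

For a unit vector $\psi$, let $\delta(\psi)$ be its angle to the set of
coherent vectors, and put
\[ q(\psi)=|\lambda|^2-|m(\psi)|^2 . \]
This measure of non-coherence goes back to \cite{DF}. If $m=m(\psi)$ is
dominant, the second fact gives $(\lambda-m,m)\ge0$. Hence
$q\ge(\lambda-m,\lambda)\ge\kappa_1(1-|\la v,\psi\ra|^2)$. By
$K$-invariance,
\begin{equation}\label{dist}
q(\psi)\ge\kappa_1\sin^2\delta(\psi)
\end{equation}
for all $\psi$, and $q$ vanishes exactly on the coherent vectors.

\subsection{Vector coherent states}

Let $\mathfrak p=\mathfrak l\oplus\n$ be a standard parabolic subalgebra,
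$\mathfrak p\ne\g$. Let $\n^-$ be the opposite nilradical, and
$K_L\subset K$ the compact Levi subgroup. The $\n$-invariants
$V^0\subset V$ form an irreducible $K_L$-module. The orthogonal
projection $\Pi$ onto $V^0$ commutes with $\mathfrak l$, and satisfies
$\n\Pi=0$ and $\Pi\n^-=0$.

The vector coherent state map sends $w\in V$ to the $V^0$-valued
polynomial
\[ \xi_w(Z)=\Pi\exp(Z)\,w,\qquad Z\in\n . \]
It is injective, because $V=U(\n^-)V^0$. In terms of Taylor coefficients,
\begin{equation}\label{inject}
\Pi xw=0\ \mbox{ for all }x\in U(\n)\quad\Longrightarrow\quad w=0 .
\end{equation}

We also need the corresponding functions on $K$. Put $N=\dim V/\dim V^0$,
so that $N\int k\Pi k^{-1}dk=1$. For a unit vector $\psi$, set
\[ F_k=\Pi k^{-1}\psi,\qquad u(k)=u_\psi(k)=N\|F_k\|^2,\qquad
W(\psi)=-\int_Ku\log u\,dk . \]
Then $u$ is a probability density on $K/K_L$. When $\mathfrak p$ is a
Borel subalgebra, $W$ is the Wehrl entropy up to an additive constant.

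\begin{lemma}\label{regular}
The map $\psi\mapsto\log u_\psi$ is continuous from the unit sphere to
$L^1(K)$. The function $W$ is of class $C^2$, and along a smooth curve
of unit vectors
\begin{equation}\label{second}
W''=-\int\frac{(u')^2}{u}\,dk-\int u''\log u\,dk .
\end{equation}
\end{lemma}
{\em Proof}: The $u_\psi$ form a compact family of nonzero functions in
a finite dimensional space of real analytic functions on $K$. Near any
pair $(\psi,k)$, some directional derivative of $u$ of finite order is
therefore bounded away from zero. The one dimensional sublevel set
estimate and compactness show that $\{u_\psi<\varepsilon\}$ has measure
$O(\varepsilon^\sigma)$ for some $\sigma>0$, uniformly in $\psi$. Thus
the functions $\log u_\psi$ are uniformly integrable, which gives the
first claim. Also $(u')^2/u\le4N\|\psi'\|^2$. It follows that the smooth
functions $-\int(u+\varepsilon)\log(u+\varepsilon)\,dk$ converge to $W$
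uniformly together with their first two derivatives. Since
$\int u''dk=0$, we obtain (\ref{second}). $\Box$

\subsection{Moments after measurement}

If the operators $Nk\Pi k^{-1}$ are measured in the state $\psi$, the
outcome $k$ has density $u(k)$ and leaves the state $kF_k$. We will show
that this increases the moment on average. Let
$\mathcal P\subset\operatorname{End}V$ be the complex span of all
$k\Pi k^{-1}$. It is stable under commutators with $\g$.

\begin{lemma}\label{raise}
Let $H$ be dominant, and let $\varphi\ne0$ be an eigenvector of $H$ with
eigenvalue $t$. Denote by $V_{\le t}$ the sum of the eigenspaces with
eigenvalues at most $t$. If $\mathcal P\varphi\subset V_{\le t}$, then
$t=(\lambda,H)$.
\end{lemma}
{\em Proof}: Since $\n\Pi=0$, repeated commutators with $\n$ show that
$\Pi x\in\mathcal P$ for all $x\in U(\n)$. For $Y\in\n^-$ we have
$\Pi[Y,\Pi x]=-\Pi xY$, and $\Pi$ preserves $V_{\le t}$. Hence
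\begin{equation}\label{low}
\Pi x\varphi\in V_{\le t},\qquad \Pi xY\varphi\in V_{\le t},
\qquad x\in U(\n),\ Y\in\n^- .
\end{equation}

Let $\gamma$ be a root with $(H,\gamma)>0$. Suppose first that it is a
root of $\n$. The vector $\Pi xe_\gamma\varphi$ involves only
eigenvalues greater than $t$, so it vanishes by (\ref{low}). Then
$e_\gamma\varphi=0$ by (\ref{inject}).

Now suppose that $\gamma$ is a root of $\mathfrak l$. As $\g$ is simple,
$\mathfrak l$ acts faithfully on $\n$. So there is a root $\beta$ of
$\n$ for which $\gamma+\beta$ is a root. The same argument, applied to
$\Pi xe_{\gamma+\beta}f_\beta\varphi$, gives
$e_{\gamma+\beta}f_\beta\varphi=0$. We already know that
$e_{\gamma+\beta}\varphi=0$, and $[e_{\gamma+\beta},f_\beta]$ is a
nonzero multiple of $e_\gamma$. Thus $e_\gamma\varphi=0$ again. The
claim follows from the second fact of subsection 2.1. $\Box$

\medskip
Define
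\[ Q(\psi)=\int u(k)\,|m(F_k)|^2\,dk-|m(\psi)|^2 . \]
The triangular decomposition in the next proof is modelled on
majorization arguments for separable operations \cite{GG}. See
\cite{BKOV} for the Lie algebraic view of such operations.

\begin{lemma}\label{gain}
For all unit vectors $\psi$, we have $Q(\psi)\ge\kappa_2\,q(\psi)$.
\end{lemma}
{\em Proof}: For almost every $k$, the Gauss and Iwasawa decompositions
give $k^{-1}=n^-k_Lb$. Here $n^-\in\exp\n^-$, $k_L\in K_L$, and $b$ lies
in the upper Borel subgroup. Put
\[ A_k=\sqrt N\,\Pi b=\sqrt N\,k_L^{-1}\Pi k^{-1} . \]
Then $A_k^*A_k=Nk\Pi k^{-1}$, so $\int A_k^*A_k\,dk=1$.

Let $H$ be a fundamental weight and $h=(\lambda,H)$. Let $E_t$ be the
orthogonal projection onto $V_{\le t}$, so that
$H=h-\int_{-\infty}^hE_t\,dt$ on $V$. Each $A_k$ preserves the range of
$1-E_t$. Therefore $E_tA_k=E_tA_kE_t$, and
\[ \int\|E_tA_k\psi\|^2dk=\|E_t\psi\|^2-\int\|(1-E_t)A_kE_t\psi\|^2dk . \]
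Integrating over $t$ yields
\begin{gather*}
\int\la A_k\psi,HA_k\psi\ra\,dk=\la\psi,H\psi\ra+\mathcal D(\psi),\\
\mathcal D(\psi)=\int_{-\infty}^h\!\int\|(1-E_t)A_kE_t\psi\|^2\,dk\,dt .
\end{gather*}

The nonnegative quadratic form $\mathcal D$ vanishes on the top
eigenspace of $H$. We claim that it vanishes nowhere else. Suppose that
$\mathcal D(\psi)=0$, and that the lowest nonzero $H$-component
$\varphi$ of $\psi$ has eigenvalue $t<h$. Then $A_k\varphi\in V_{\le t}$
for almost all $k$. Hence $\la A_kw,A_k\varphi\ra=0$ whenever
$w\perp V_{\le t}$. By continuity, $k\Pi k^{-1}\varphi\in V_{\le t}$ for
all $k$, contradicting Lemma \ref{raise}. There is thus a constant
$0<\kappa\le1$ such that
$\mathcal D(\psi)\ge\kappa\la\psi,(h-H)\psi\ra$ for every fundamental
weight $H$.

By $K$-invariance we may assume that $m=m(\psi)$ is dominant. Set
\[ \bar m=\int u(k)\,m^+(F_k)\,dk,\qquad m'=m+\kappa(\lambda-m) . \]
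Both vectors are dominant. The first fact of subsection 2.1 gives
$u(k)(m^+(F_k),H)\ge\la A_k\psi,HA_k\psi\ra$. Hence
$(\bar m-m',H)\ge0$ for every fundamental weight, and so for every
dominant $H$. Taking $H=\bar m+m'$, we get $|\bar m|\ge|m'|$. Finally,
Jensen's inequality and $(m,\lambda-m)\ge0$ give
\[ Q\ge|m'|^2-|m|^2=2\kappa(m,\lambda-m)+\kappa^2|\lambda-m|^2
\ge\kappa^2q . \qquad\Box \]

\subsection{The Wehrl inequality}

We now sum a second variation over the directions supplied by the Lie
algebra, a device familiar from \cite{LawS}. For a Borel subalgebra, the
following inequality without its remainder is the theorem of
\cite{Zhang}. Remainders for symmetric representations of $SU(N)$ are
studied in \cite{GO}.

\begin{proposition}\label{wehrl}
For every proper standard parabolic subalgebra and every unit vector
$\psi\in V$,
\[ W(\psi)\ge W(v)+\kappa_3\,q(\psi) . \]
In particular, the minimizers of $W$ are exactly the coherent vectors.
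\end{proposition}
{\em Proof}: Let $\psi$ minimize $W-\kappa q$ on the projective space of
$V$, where $\kappa>0$ will be chosen below. Put $m_a=\la\psi,X_a\psi\ra$
and $\eta_a=(X_a-m_a)\psi$. For $\eta\perp\psi$, let $\mathcal H(\eta)$
be the second derivative of $W-\kappa q$ at $s=0$ along the normalized
curve $\psi+s\eta$. Minimality gives $\mathcal H(\eta_a)\ge0$. Also
$\mathcal H(i\eta_a)=0$, because $\psi$ is a critical point and
$i\eta_a$ is tangent to its $K$-orbit.

We compute $\mathcal H(\eta_a)-\mathcal H(i\eta_a)$. The second
derivative of $|\psi\ra\la\psi|$ is the same along the two curves, so
only the terms quadratic in first derivatives survive. Define
\[ z_a(k)=\la F_k,\Pi k^{-1}X_a\psi\ra/\|F_k\|^2 . \]
Along the two curves, $u'$ equals $2u\operatorname{Re}(z_a-m_a)$ and
$-2u\operatorname{Im}(z_a-m_a)$ respectively. Likewise $m_b'$ equals
$2\operatorname{Re}\la\eta_b,\eta_a\ra$ and
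$-2\operatorname{Im}\la\eta_b,\eta_a\ra$. By (\ref{second}),
\begin{equation}\label{trace}
0\le-4\operatorname{Re}\int u\sum_a(z_a-m_a)^2\,dk
+8\kappa\Big\|\sum_a\eta_a\otimes\eta_a\Big\|^2 .
\end{equation}

The sum $\sum_az_a^2$ is the square, for the complex bilinear invariant
form, of the linear functional
\[ X\mapsto\la F_k,\Pi Xk^{-1}\psi\ra/\|F_k\|^2 \]
on $\g$. This functional vanishes on $\n^-$, so only its restriction to
$\mathfrak l$ contributes to the square. That restriction is
$m(F_k)\in\mathfrak l$. Thus $\sum_az_a^2=|m(F_k)|^2$. Since
$\int uz_a\,dk=m_a$, the integral in (\ref{trace}) equals $Q(\psi)$.

Next, $\sum_a\eta_a\otimes\eta_a$ is the projection of
$(\Omega-|\lambda|^2)(\psi\otimes\psi)$ to
$\psi^\perp\otimes\psi^\perp$. The operator $|\lambda|^2-\Omega$ is
nonnegative, and its expectation in $\psi\otimes\psi$ is $q(\psi)$. If
$\omega$ denotes its norm, then
$\|\sum_a\eta_a\otimes\eta_a\|^2\le\omega q(\psi)$.

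Now (\ref{trace}) and Lemma \ref{gain} give
$\kappa_2q(\psi)\le2\kappa\omega q(\psi)$. Choose $\kappa=\kappa_3$ with
$2\kappa_3\omega<\kappa_2$. Then $q(\psi)=0$, so the minimum of
$W-\kappa_3q$ is $W(v)$. $\Box$

\section{\normalsize QUANTUM CHANNELS}
\subsection{Channels as multiplication operators}

For $\psi\in V_\lambda$, define
\[ M_\psi:V_\mu\to V_{\lambda+\mu},\qquad M_\psi\chi=\Pr(\psi\otimes\chi),
\qquad\Theta(\psi)=M_\psi M_\psi^* . \]
The output (\ref{channel}) of a unit vector $\psi$ is a fixed positive
multiple of $\Theta(\psi)$. We identify $v_{\lambda+\mu}$ with
$v_\lambda\otimes v_\mu$.

For a Borel subalgebra the polynomials $\xi$ of subsection 2.2 are
scalar, and $\xi_{M_\psi\chi}=\xi_\psi\xi_\chi$. So $M_\psi$ is
multiplication by $\xi_\psi$. Since $\xi_v=1$, the operator $M_v$ is the
inclusion of one space of polynomials in another. The Taylor
coefficients of $\xi_\chi$ are the numbers $\la yv_\mu,\chi\ra$, where
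$y$ runs through the algebra generated by the $f_\gamma$. Hence
$M_v^*\,yv_{\lambda+\mu}=yv_\mu$, and
\begin{equation}\label{ratio}
\la y'v_{\lambda+\mu},\Theta(v)\,yv_{\lambda+\mu}\ra
=\la y'v_\mu,yv_\mu\ra
\end{equation}
for all such $y$ and $y'$. The operator $\Theta(v)$ preserves weight
spaces, and (\ref{ratio}) determines it on each of them.

\subsection{Failure of majorization}

Assume that $K$ has rank at least two. Choose adjacent simple roots
$\alpha$ and $\beta$, with $\alpha$ at least as long as $\beta$. Then
$(\beta,\alpha^\vee)=-1$ and $(\alpha,\beta^\vee)=-r$, where
$r\in\{1,2,3\}$. Put
\[ y_1=f_\alpha^2f_\beta,\qquad y_2=f_\beta f_\alpha^2 . \]
The Serre relation reads $2f_\alpha f_\beta f_\alpha=y_1+y_2$. So
$y_1v_\nu$ and $y_2v_\nu$ span the weight space $\nu-2\alpha-\beta$ of
any $V_\nu$.

Suppose that $(\nu,\alpha^\vee)=c\ge2$ and $(\nu,\beta^\vee)=rd>0$. Then
$\|f_\beta v_\nu\|^2=rd$ and $\|f_\alpha^2v_\nu\|^2=2c(c-1)$. The vector
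$f_\beta v_\nu$ is killed by $e_\alpha$ and has $\alpha^\vee$-weight
$c+1$. The vector $f_\alpha^2v_\nu$ is killed by $e_\beta$ and has
$\beta^\vee$-weight $r(d+2)$. Moreover
$e_\beta y_1v_\nu=rd\,f_\alpha^2v_\nu$. The Gram matrix of $y_1v_\nu$,
$y_2v_\nu$ is therefore $2rd\,\Gamma(c,d)$, where
\[ \Gamma(c,d)=\begin{pmatrix}c(c+1)&c(c-1)\\
c(c-1)&c(c-1)(1+2/d)\end{pmatrix}. \]
This matrix is positive definite.

Take an integer $a\ge2$ and an odd integer $j\ge1$. Set
\[ c=ja,\quad C=c+a,\quad s=C+c,\quad
d=\frac{c(c-1)}a,\quad D=\frac{C(C-1)(s+1)}{2a} . \]
Then $d$ and $D$ are integers with $D>d>0$. Let $\lambda$ and $\mu$ be
any dominant weights satisfying
\begin{equation}\label{weights}
(\lambda,\alpha^\vee)=a,\quad(\lambda,\beta^\vee)=r(D-d),\quad
(\mu,\alpha^\vee)=c,\quad(\mu,\beta^\vee)=rd .
\end{equation}
Their other coordinates are arbitrary.

\begin{lemma}\label{double}
The vectors
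\[ w_1=f_\beta v_{\lambda+\mu},\qquad
w_2=\big((s-1)y_1-(s+1)y_2\big)v_{\lambda+\mu} \]
are eigenvectors of $\Theta(v)$ with the same eigenvalue $d/D$.\end{lemma}
{\em Proof}: The vector $w_1$ spans its weight space, and
(\ref{ratio}) gives the eigenvalue $rd/rD$. By (\ref{ratio}) again,
$w_2$ has eigenvalue $d/D$ if and only if the column vector
$(s-1,-s-1)^T$ is killed by $\Gamma(C,D)-\Gamma(c,d)$. We have
\[ \frac{C(C-1)}D-\frac{c(c-1)}d=\frac{2a}{s+1}-a=-a\,\frac{s-1}{s+1} . \]
It follows that
\[ \Gamma(C,D)-\Gamma(c,d)
=a\begin{pmatrix}s+1&s-1\\ s-1&(s-1)^2/(s+1)\end{pmatrix}, \]
which does kill that vector. $\Box$

\begin{proposition}\label{fail}
For the weights (\ref{weights}), property (\ref{major}) fails, and it
fails for pure states $\rho$ arbitrarily close to $|v\ra\la v|$.
Consequently, a simply connected compact simple group has property
(\ref{major}) for all $\lambda$ and $\mu$ if and only if it is $SU(2)$.
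\end{proposition}
{\em Proof}: The vector $\eta=f_\alpha^2v$ is nonzero because $a\ge2$.
Let $\psi_\varepsilon$ be the normalization of $v+\varepsilon\eta$, with
$\varepsilon$ real. Then
\[ \Theta(\psi_\varepsilon)=\Theta(v)+\varepsilon\Theta'+O(\varepsilon^2),
\qquad
\Theta'=\Pr\big((|\eta\ra\la v|+|v\ra\la\eta|)\otimes1\big)\Pr . \]
Now $w_1=f_\beta v\otimes v_\mu+v\otimes f_\beta v_\mu$, so
$\Theta'w_1=\Pr(\eta\otimes f_\beta v_\mu)$. In each of
$y_1(v\otimes v_\mu)$ and $y_2(v\otimes v_\mu)$, the part whose first
factor has weight $\lambda-2\alpha$ is exactly
$\eta\otimes f_\beta v_\mu$. Hence
\begin{equation}\label{couple}
\la w_2,\Theta'w_1\ra=\big((s-1)-(s+1)\big)\,\|\eta\|^2\,
\|f_\beta v_\mu\|^2\ne0 .
\end{equation}

The operator $\Theta'$ shifts weights by $\pm2\alpha$. It therefore has
zero trace against any projection commuting with the maximal torus. In
particular $\la w_i,\Theta'w_i\ra=0$ for $i=1,2$. By (\ref{couple}),
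some unit vector $w$ in the span of $w_1$ and $w_2$ has
$\la w,\Theta'w\ra>0$.

Let $E$ be the spectral projection of $\Theta(v)$ for the eigenvalues
greater than $d/D$. Then $\Tr E\Theta'=0$. Put $E'=E+|w\ra\la w|$, and
let $n$ be its rank. By Lemma \ref{double}, $\Tr E'\Theta(v)$ is the sum
of the $n$ largest eigenvalues of $\Theta(v)$. The corresponding sum for
$\Theta(\psi_\varepsilon)$ is at least
\[ \Tr E'\Theta(\psi_\varepsilon)
=\Tr E'\Theta(v)+\varepsilon\la w,\Theta'w\ra+O(\varepsilon^2) . \]
This is strictly larger for small $\varepsilon>0$, so (\ref{major})
fails. The last assertion follows from this and \cite{LS1}. $\Box$

\medskip
The first member of the family has $a=c=2$, $d=1$ and $D=21$. For
$SU(3)$ this gives $\lambda=(2,20)$ and $\mu=(2,1)$, of dimensions $756$
and $15$. The repeated eigenvalue is $1/21$. As $a\to\infty$, all four
coordinates in (\ref{weights}) tend to infinity.

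No other input can take the place of the coherent state. Choose $\mu$
regular in (\ref{weights}), and suppose that the output of some
$\rho_0$ majorizes all outputs. Since $\Theta(v)$ has the eigenvalue
$1$, so does $\Pr(\rho_0\otimes1)\Pr$. Then $\rho_0=|\psi\ra\la\psi|$ is
pure, and $\psi\otimes\chi\in V_{\lambda+\mu}$ for some $\chi\ne0$. The
three facts of subsection 2.1 give
\[ (\lambda,\mu)=(m(\psi),m(\chi))\le(m^+(\psi),\mu)\le(\lambda,\mu) . \]
As $\mu$ is regular, $m^+(\psi)=\lambda$. So $\psi$ is coherent, which
contradicts Proposition \ref{fail}.

\subsection{Minimal output entropy}

We return to arbitrary nonzero dominant weights $\lambda$ and $\mu$. Let
$\mathfrak p$ be the stabilizer of the line $\mathbb Cv_\mu$, and define
$u$ and $W$ using this parabolic subalgebra. For an integer $l\ge1$, put
$\nu=l\mu$, and let $\tau$ be the normalized trace on $V_\nu$. For a
function $f$ on $K/K_L$ and an operator $A$ on $V_\nu$, set
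\[ \T f=\dim V_\nu\int f(k)\,|kv_\nu\ra\la kv_\nu|\,dk,\qquad
A^\flat(k)=\la kv_\nu,Akv_\nu\ra . \]
The map $\T$ is unital and completely positive, and
$\tau(A\,\T f)=\int A^\flat f\,dk$. The Berezin transform
$B_lf=(\T f)^\flat$ is convolution with the probability density
$\dim V_\nu\,|\la v_\mu,kv_\mu\ra|^{2l}$. This density concentrates on
$K_L$ as $l\to\infty$. Thus $B_lf\to f$ in $L^1$, and uniformly when $f$
is continuous.

By Schur's lemma, the projection onto $V_{\lambda+\nu}$ is
\[ \dim V_{\lambda+\nu}\int|kv\otimes kv_\nu\ra\la kv\otimes kv_\nu|\,dk . \]
The average of $|\la kv,\psi\ra|^2$ over the coset $kK_L$ is
$u(k)/\dim V$. It follows that $M_\psi^*M_\psi$ is proportional to
$\T u$, which is positive definite. The output of $\psi$ therefore has
von Neumann entropy $\log\dim V_\nu+W_l(\psi)$, where
\[ W_l(\psi)=-\tau(\T u\log\T u) . \]

\begin{lemma}\label{limit}
As $l\to\infty$, we have $W_l\to W$ and $W_l''\ge W''-o(1)$. Both
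statements are uniform in $\psi$, with derivatives taken along unit
speed great circles.
\end{lemma}
{\em Proof}: Put $g_l=(\log\T u)^\flat$. The operator Jensen inequality
\cite{Choi} and its scalar version give
\[ B_l(\log u)\le g_l\le\log B_lu . \]
By Lemma \ref{regular}, the functions $\log u_\psi$ form a compact
subset of $L^1$. So $B_l(\log u)\to\log u$ in $L^1$, uniformly in
$\psi$. Also $B_lu\le u+\varepsilon$ for all $\psi$ once $l$ is large,
and $\int\log(u+\varepsilon)\,dk\to\int\log u\,dk$ uniformly as
$\varepsilon\to0$. The difference of the two bounds thus has integral
tending to zero. Hence $g_l\to\log u$ in $L^1$, uniformly in $\psi$.
Since $W_l=-\int ug_l\,dk$, the first statement follows.

Write $A=\T u$, with eigenvalues $x_i$, and $A'=\T u'$. In an eigenbasis
of $A$,
\[ W_l''=-\int u''g_l\,dk-\frac1{\dim V_\nu}\sum_{i,j}|A'_{ij}|^2\,
\frac{\log x_i-\log x_j}{x_i-x_j} . \]
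The divided difference is at most $(x_i^{-1}+x_j^{-1})/2$. So the
normalized sum is at most $\tau(A'A^{-1}A')$. Apply $\T$ to the
nonnegative matrix valued function
\[ \begin{pmatrix}u&u'\\ u'&(u')^2/u\end{pmatrix} \]
and take the Schur complement. This gives $A'A^{-1}A'\le\T((u')^2/u)$.
Therefore
\[ W_l''\ge-\int u''g_l\,dk-\int\frac{(u')^2}u\,dk . \]
Comparison with (\ref{second}) completes the proof. $\Box$

\begin{proposition}\label{large}
Let $\lambda$ and $\mu$ be nonzero dominant weights. There is an $l_0$
such that, for every $l\ge l_0$, the von Neumann entropy of
$\Lambda_{\lambda,l\mu}(\rho)$ is minimal exactly when $\rho$ is the
projection onto a coherent vector.
\end{proposition}
{\em Proof}: Consider the great circles
$\psi_\theta=\cos\theta\,v+\sin\theta\,\eta$, where $\eta$ is a unit
vector orthogonal to $\g v$. These are the geodesics normal to the
coherent orbit at $v$. For small $|\theta|$ we have
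$\delta(\psi_\theta)=|\theta|$. Their $K$-translates fill a tubular
neighbourhood of the orbit in projective space.

Proposition \ref{wehrl} and (\ref{dist}) give
$W''\ge2\kappa_1\kappa_3$ at $\theta=0$. By Lemma \ref{regular} and
compactness, there is a small $\theta_0>0$ such that
$W''\ge\kappa_1\kappa_3$ for $0\le\theta\le\theta_0$ and all $\eta$. By
Lemma \ref{limit}, $W_l''>0$ on the same set when $l$ is large. The
differential of $W_l$ at $v$ is invariant under the maximal torus. It
therefore vanishes, since $v^\perp$ has no vector of weight $\lambda$.
Hence $W_l(\psi)>W_l(v)$ whenever $0<\delta(\psi)\le\theta_0$.

For $\delta(\psi)\ge\theta_0$ we have
$W(\psi)\ge W(v)+\kappa_1\kappa_3\sin^2\theta_0$. Uniform convergence
gives $W_l(\psi)>W_l(v)$ there too, when $l$ is large. This proves the
claim for pure states.

Finally, let $\rho$ be any minimizer. By strict concavity of the
entropy, the vectors in a spectral decomposition of $\rho$ are coherent
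and have the same output. The output of $\psi$ determines
$|\la kv,\psi\ra|^2$ for all $k$, through its expectation in
$kv_{\lambda+l\mu}$. So these coherent vectors are proportional, and
$\rho$ is pure. $\Box$

\section{\normalsize CONCLUSION}

Among compact simple groups, the Lieb--Solovej majorization theorem holds
for all pairs of weights only in rank one. In higher rank the coherent
output can have equal eigenvalues in two weight spaces which a
perturbation of the input couples. Smooth functions of the output are
insensitive to this at first order, so our examples do not contradict
the entropy inequality.

That inequality is proved here for all sufficiently large channels along
each ray, with a threshold $l_0$ which is not explicit. We do not know
whether $l_0=1$ always suffices. We also leave open whether
(\ref{major}) holds when $\lambda$ and $\mu$ are multiples of one
cominuscule weight, beyond the case of projective space treated in
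\cite{LS2}.

\end{document}
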